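\documentclass[12pt,letterpaper]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\A{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cs{\mathcal{S}}
\def\XX{\hat{\mathcal{X}}}
\def\fg{\mathfrak{g}}
\def\ve{\varepsilon}
\def\Aut{\mathrm{Aut}}

\begin{document}

\title[Maximal monodromy from parallel hyperplanes]{Maximal monodromy from a pencil of parallel hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by classical Picard--Lefschetz theory, that double covers of $\PP^n$ branched along $2n+2$ hyperplanes have maximal monodromy and Hodge groups. We also give an elementary proof that every isolated singular point of a symmetric Calabi--Yau hypersurface has nontrivial stabilizer.
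\end{abstract}
\maketitle

\section*{Introduction}

The paper \cite{CDKP} of Castor, Deng, Kerr and Pearlstein culminates in a theorem on the Calabi--Yau double covers of $\PP^n$ branched along $2n+2$ hyperplanes: their geometric monodromy group is the full symplectic or special orthogonal group \cite[Thm.~5.4]{CDKP}. This refutes a conjecture of Dolgachev when $n\geq 3$. It was first obtained by infinitesimal Hodge theory, in \cite{GSVZ} for $n=3$ and in \cite{SXZ} for all $n\geq 3$. Proofs by degeneration appear in \cite{Xu}, in \cite{CDKP}, and (with finite and $\ell$-adic coefficients) in \cite{XX}. Each of these must work to show that the vanishing cycles are nonzero, that they span, and that they do not split into orthogonal families. Each then appeals to a criterion for large monodromy, such as Deligne's \cite[\S4.4]{De}.

The purpose of this note is a simpler proof of that theorem (Thm.~\ref{main}). After stating it in \S\ref{S1}, we pass as usual to the smooth Kummer cover. In \S\ref{S2} we fix a real configuration and move one hyperplane \emph{parallel to itself}. Two observations then settle the geometry. First, the affine part of the total space is a product $W\times\CC$, and one of the deck involutions is just $z\mapsto -z$ on the second factor. So the relevant eigenspace of its homology is zero, and the vanishing cycles span. Second, over a \emph{non-real} base point all the vanishing cycles are explicit smooth spheres, and neighboring ones meet transversally above a single point of $\PP^n$. In \S\ref{S3} one conjugation formula turns this into the whole Lie algebra, for both parities of $n$. No criterion for large monodromy is quoted, and the rank of the cohomology is not needed. Remark \ref{compare} says what is borrowed and what has been eliminated.

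The independent \S\ref{S4} proves a stronger form of a second theorem of the same paper, on nodes of symmetric hypersurfaces \cite[Thm.~3.11]{CDKP}, in one paragraph. Their node bound \cite[Thm.~3.6]{CDKP} is not treated here.

\subsection*{Notation}
Homology and cohomology have rational coefficients. If a finite group acts on $V$ and $\chi$ is a character, $V^{\chi}$ is the $\chi$-eigenspace. The identity component of an algebraic group $G$ is $G^{\circ}$. The letters $I,J$ denote $n$-element subsets of $\{1,\ldots,2n\}$, and $I^+:=I\cup\{2n+1\}$.

\section{Hyperplane configurations and Kummer covers}\label{S1}

Let $\cs$ be the moduli space of ordered $(2n+2)$-tuples of hyperplanes $L_k=\{\ell_k=0\}\subset\PP^n$ ($0\leq k\leq 2n+1$) in general position, meaning that no $n+1$ of them meet. To such a tuple one attaches the double cover $X=\{w^2=\ell_0\cdots\ell_{2n+1}\}$ of $\PP^n$, and the space
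$$H:=H^n(X)/H^n(\PP^n).$$
We identify $H$ with the $(-1)$-eigenspace of the covering involution, and write $Q$ for its intersection form. These spaces form a polarized variation of Hodge structure $\cH$ over $\cs$. Let $\Pi$ be the identity component of the $\QQ$-Zariski closure of its monodromy group, and $M$ the Hodge group of a very general fiber. Put $M_{\max}:=\Aut(H,Q)^{\circ}$, which is $\mathrm{Sp}(H,Q)$ for odd $n$ and $\mathrm{SO}(H,Q)$ for even $n$.

\begin{thm}\label{main}
For every $n\geq 1$, we have $\Pi=M=M_{\max}$.
\end{thm}

The inclusions $\Pi\leq M\leq M_{\max}$ hold for any polarized integral variation over a smooth connected algebraic variety \cite[Thm.~1]{An}. So it is enough to find one family of covers $X$ whose connected algebraic monodromy group is $M_{\max}$.\footnote{The scaling of the $\ell_k$ does not matter. Two families of double covers inducing the same map to $\cs$ are locally isomorphic, canonically up to the covering involution. Their monodromies on $H$ therefore differ by a sign character, which does not change the identity component of the Zariski closure.}

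Following \cite{GSVZ,SXZ}, we replace $X$ by its \emph{Kummer cover}
$$\hat X:=\{(x,Z)\in\PP^n\times\PP^{2n+1}\mid [Z_0^2:\cdots:Z_{2n+1}^2]=[\ell_0(x):\cdots:\ell_{2n+1}(x)]\}.$$
Over the affine chart $\ell_j=1$ it is given by the equations $z_k^2=\ell_k$ ($k\neq j$). This yields the following rule, also valid with parameters:
\begin{equation}\label{coord}
\parbox{0.83\textwidth}{\emph{if the $\ell_k$ vanishing at a point belong to a local coordinate system, then replacing them by the corresponding $z_k$ gives a coordinate system at each point above it.}}
\end{equation}
In particular $\hat X$ is smooth.

The sign changes $a_k\colon Z_k\mapsto -Z_k$ generate the deck group $\A$ of $\hat X\to\PP^n$. It is the quotient of $(\ZZ/2\ZZ)^{2n+2}$ by the relation $a_0\cdots a_{2n+1}=1$. As $2n+2$ is even, $\A$ has a character $\chi$ with $\chi(a_k)=-1$ for all $k$, and $w=Z_0\cdots Z_{2n+1}$ identifies $X$ with $\hat X/\ker\chi$. Pullback and Poincar\'e duality give
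$$H\cong H^n(\hat X)^{\chi}\cong H_n(\hat X)^{\chi}.$$
Here $Q$ becomes a nonzero multiple of the intersection product $u\cdot v$ on $\hat X$. It is nondegenerate on $H$ because distinct eigenspaces of $\A$ are orthogonal.

\section{A pencil of parallel hyperplanes}\label{S2}

Take $L_0$ to be the hyperplane at infinity of $\CC^n$. Choose \emph{real} affine-linear functions $\ell_1,\ldots,\ell_{2n}$ with $L_0,\ldots,L_{2n}$ in general position, and let $p_I\in\RR^n$ be the point $\bigcap_{i\in I}L_i$. Choose a real linear form $h$ which is nonconstant on each line cut out by $n-1$ of $L_1,\ldots,L_{2n}$, and whose values $s_I:=h(p_I)$ are distinct. The moving hyperplane is given by
$$\ell_{2n+1}:=s-h,\qquad s\in\CC.$$
The only failures of general position occur at $s=s_I$, where the $L_k$ with $k\in I^+$ meet at $p_I$. Expanding $h$ in the coordinates $(\ell_i)_{i\in I}$ gives
\begin{equation}\label{rel}
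s-s_I=\sum_{k\in I^+}c_{I,k}\,\ell_k ,
\end{equation}
where the $c_{I,k}$ are real, and nonzero by the choice of $h$.

\subsection*{\S The total space}
The Kummer covers $\hat X_s$ form a proper family $f\colon\XX\to\CC$ with an action of $\A$. Apply \eqref{coord} on $\PP^n\times\CC$. Away from the points $(p_I,s_I)$ we may take $s$ as one of the other coordinates, so $\XX$ is smooth and $f$ is a submersion there. At each of the $2^n$ points above $(p_I,s_I)$, the $z_k$ with $k\in I^+$ are coordinates on $\XX$, and
\begin{equation}\label{morse}
f=s_I+\sum_{k\in I^+}c_{I,k}\,z_k^2 .
\end{equation}
Thus $\XX$ is a manifold and all critical points of $f$ are nondegenerate.

\begin{lem}\label{acyclic}
$H_*(\XX)^{\chi}=0$.
\end{lem}
\begin{proof}
The divisor $D=\{Z_0=0\}$ is fixed pointwise by $a_0$, so $H^*_c(D)^{\chi}=0$. On its complement, the equation $z_{2n+1}^2=s-h(x)$ can be solved for $s$. Hence
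$$\XX\setminus D\cong W\times\CC,\qquad W:=\{(x,z_1,\ldots,z_{2n})\mid z_i^2=\ell_i(x)\text{ for all }i\},$$
with $z_{2n+1}$ the coordinate on $\CC$. The involution $a_{2n+1}$ acts trivially on $W$ and rotates $\CC$. It therefore acts trivially on $H^*_c(W)\otimes H^*_c(\CC)$, and so $H_c^*(\XX\setminus D)^{\chi}=0$. The long exact sequence of the pair gives $H_c^*(\XX)^{\chi}=0$, and Poincar\'e duality finishes the proof.
\end{proof}

\subsection*{\S Vanishing spheres}
Fix a base point $b\in\CC\setminus\RR$, and put $H=H_n(\hat X_b)^{\chi}$. The segments $[b,s_I]$ meet only at $b$. Transport along them attaches to each critical point of $f$ a vanishing $n$-sphere $\delta\subset\hat X_b$. We use two classical facts, valid for a proper holomorphic function on a complex manifold with finitely many critical points, all nondegenerate (see \cite[\S\S5--6]{La} or \cite[Ch.~2--3]{Vo}).\footnote{They are often stated with one critical point in each singular fiber. Several critical points in a fiber have disjoint Milnor balls, and their contributions add.}
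\begin{itemize}[leftmargin=1.2cm]
\item[(L1)] The vanishing spheres span the kernel of $H_n(\hat X_b)\to H_n(\XX)$.
\item[(L2)] The loop which follows $[b,s_I]$ and circles $s_I$ acts on $H_n(\hat X_b)$ by
$$T_I(u)=u+\ve\textstyle\sum_{\delta}(u\cdot\delta)\,\delta,$$
summed over the spheres vanishing at $s_I$. The sign $\ve$ depends only on $n$, and $\delta\cdot\delta=-2\ve$ if $n$ is even.
\end{itemize}

We can write these spheres down. For $s\in[b,s_I)$ consider
$$\Delta_I(s):=\{x\in\CC^n\mid c_{I,k}\,\ell_k(x)\in(s-s_I)\RR_{\geq0}\ \text{ for all }k\in I^+\}.$$
By \eqref{rel} this is a real $n$-simplex, with barycentric coordinates $c_{I,k}\ell_k/(s-s_I)$. \emph{It misses every $L_j$ with $j\notin I^+$.} Indeed, for such $j\neq 0$ the function $\ell_j-\ell_j(p_I)$ is a real combination of the $\ell_i$ with $i\in I$. So $\ell_j$ maps the simplex into $\ell_j(p_I)+(s-s_I)\RR$. This line avoids $0$, since $\ell_j(p_I)$ is real and nonzero while $s-s_I$ is not real.

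Each of these $n$ functions $\ell_j$ therefore has two single-valued square roots on the simplex. Accordingly, the preimage of $\Delta_I(s)$ in $\hat X_s$ consists of $2^n$ disjoint copies of the sphere
\begin{equation}\label{sphere}
z_k=\sqrt{(s-s_I)/c_{I,k}}\;y_k\quad(k\in I^+),\qquad y\in\RR^{I^+},\quad\textstyle\sum y_k^2=1.
\end{equation}
They vary smoothly with $s$, and for $s$ near $s_I$ they are the standard vanishing spheres of \eqref{morse}. So the preimage $\Sigma_I\subset\hat X_b$ of $\Delta_I(b)$ is the union of the spheres vanishing at $s_I$.

The $a_k$ with $k\in I^+$ act on each sphere by reflections. The $a_j$ with $j\notin I^+\cup\{0\}$ generate a group permuting the spheres simply transitively. We may thus orient $\Sigma_I$ so that each $a\in\A$ multiplies the orientation by $\chi(a)$. Then
$$\nu_I:=[\Sigma_I]\in H.$$
Rescale $Q$ so that $Q(u,v)=-\ve\,2^{-n-1}(u\cdot v)$.

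\begin{prop}\label{cycles}
\textup{(i)} The classes $\nu_I$ span $H$.

\textup{(ii)} We have $T_I(u)=u-2Q(u,\nu_I)\nu_I$ for $u\in H$. If $n$ is even, then $Q(\nu_I,\nu_I)=1$.

\textup{(iii)} If $|I\cap J|=n-1$, then $Q(\nu_I,\nu_J)=\pm1$.
\end{prop}
\begin{proof}
The orthogonal projector $|\A|^{-1}\sum_a\chi(a)a$ onto $H$ sends each oriented component $\delta$ of $\Sigma_I$ to $2^{-n}\nu_I$. By Lemma \ref{acyclic} and (L1), every $u\in H$ is a combination of vanishing spheres, and projecting gives (i). We also get $u\cdot\delta=2^{-n}(u\cdot\nu_I)$, while $\nu_I\cdot\nu_I=2^n(\delta\cdot\delta)$. So (ii) follows from (L2).

For (iii), let $K=I^+\cap J^+$, a set of $n$ indices. For $k\in K$, the function $\ell_k$ takes values in $(b-s_I)\RR$ on $\Delta_I(b)$, and in $(b-s_J)\RR$ on $\Delta_J(b)$. These two lines are distinct, because $b\notin\RR$ and $s_I\neq s_J$. Hence the simplices meet only at their common vertex $\bigcap_{k\in K}L_k$. It lies on exactly $n$ of the hyperplanes, so its preimage $\Sigma_I\cap\Sigma_J$ is one $\A$-orbit of $2^{n+1}$ points.

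At each of these points the $z_k$ ($k\in K$) are coordinates on $\hat X_b$. By \eqref{sphere}, $\Sigma_I$ and $\Sigma_J$ are locally products of real lines, one in each $z_k$-plane. The two lines in each plane differ, since their squares lie in $(b-s_I)\RR$ and $(b-s_J)\RR$. So the intersections are transverse. They all have the same sign, because every $a_k$ preserves the orientation of $\hat X_b$ and reverses those of both $\Sigma_I$ and $\Sigma_J$. Therefore $\nu_I\cdot\nu_J=\pm2^{n+1}$.
\end{proof}

\section{The monodromy Lie algebra}\label{S3}

What remains is linear algebra.

\begin{lem}\label{lie}
Let $Q$ be a nondegenerate $(-1)^n$-symmetric form on a complex vector space $V$. Suppose $V$ is spanned by vectors $v_i$ indexed by the vertices of a finite connected graph, with $Q(v_j,v_k)=\pm1$ for every edge $jk$. If $n$ is even, suppose also that all $Q(v_i,v_i)=1$. Then the Zariski closure of the group generated by the isometries $T_i(u)=u-2Q(u,v_i)v_i$ contains $\Aut(V,Q)^{\circ}$.
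\end{lem}
\begin{proof}
Let $\fg$ be the Lie algebra of the closure. It is stable under conjugation by the $T_k$, and contains the logarithm of every unipotent element of the group. The formula
$$N(v,w)u:=Q(u,v)w-(-1)^nQ(u,w)v$$
is the usual equivariant identification of $\mathrm{Sym}^2V$ ($n$ odd) or $\bigwedge^2V$ ($n$ even) with the Lie algebra of $\Aut(V,Q)$. So we must show that all $N_{ij}:=N(v_i,v_j)$ lie in $\fg$. By equivariance,
\begin{equation}\label{conj}
T_kN_{ij}T_k^{-1}=N_{ij}-\alpha N_{kj}-\beta N_{ik}+\alpha\beta N_{kk},
\end{equation}
where $\alpha=2Q(v_i,v_k)$ and $\beta=2Q(v_j,v_k)$.

We first treat $N_{kk}$, and $N_{jk}$ for an edge $jk$. If $n$ is odd, then $T_k=\exp(-N_{kk})$ is unipotent, so $N_{kk}\in\fg$ for all $k$. Taking $i=j$ in \eqref{conj} then gives $N_{jk}\in\fg$. If $n$ is even, then $N_{kk}=0$, and after changing the sign of $v_k$ we may assume $Q(v_j,v_k)=1$. Then $N_{jk}^2u=Q(u,v_j-v_k)(v_k-v_j)$ and $N_{jk}^3=0$, whence
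$$\exp(2N_{jk})u=u-2Q(u,v_j)v_j+Q(u,4v_j-2v_k)v_k=T_kT_j(u).$$
So again $N_{jk}\in\fg$.

Now for either parity, if $N_{ij}\in\fg$ and $jk$ is an edge, then $\beta\neq0$ and \eqref{conj} shows that $N_{ik}\in\fg$. Starting from $N_{ii}$ and walking along the graph, we obtain every $N_{ik}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Join $I$ to $J$ when $|I\cap J|=n-1$. This graph is connected, since one can pass from any $I$ to any $J$ by exchanging one element at a time. By Proposition \ref{cycles}, Lemma \ref{lie} applies to the $\nu_I\in H_{\CC}$. So the pencil already has connected algebraic monodromy group $M_{\max}$, and $M_{\max}\leq\Pi\leq M\leq M_{\max}$.
\end{proof}

\begin{rem}
The Calabi--Yau condition played no role. For any even number $m\geq n+3$ of hyperplanes, let $I$ run over the $n$-element subsets of $\{1,\ldots,m-2\}$. There are then $2^{m-n-2}$ spheres in $\Sigma_I$, and twice as many points in $\Sigma_I\cap\Sigma_J$ for neighboring $I,J$. With $Q(u,v)=-\ve\,2^{n+1-m}(u\cdot v)$ the proof is unchanged, and recovers \cite[Thm.~1.1]{Xu}.
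\end{rem}

\begin{rem}\label{compare}
The closest earlier argument is the sketch in \cite[\S5]{CDKP}. From it we have taken the plan of moving one hyperplane, the cycles $\nu_I$ with their pattern of intersections, and the use of a product of two reflections, which follows \cite[\S4.4]{De}. Lemma \ref{lie} is an easy relative of Deligne's criterion, and we claim no novelty for it. Simplices as cycles for hypergeometric integrals, and their explicit monodromy, are older: see \cite{MSTY}, and the account in \cite{Vas} of work of Aomoto and others. A generic real linear form on a real arrangement is also the setting of \cite{GS}. What we add is the use of Lemma \ref{acyclic} and of the non-real base point, with the following savings.

(a) In \cite{CDKP}, the nonvanishing of $\nu_I$ for odd $n$ goes through the Cayley trick, the vanishing-cycle sequence of mixed Hodge structures, and a variant of Schoen's theorem on nodal hypersurfaces. The spanning and the intersection numbers are stated briefly, and the conclusion requires a single-orbit argument and \cite[Lemme 4.4.2]{De}. Here nonvanishing is contained in Prop.~\ref{cycles}(iii), and \eqref{conj} replaces the last two steps.

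(b) The proof in \cite{Xu} uses Pham's generalized Picard--Lefschetz formula, a comparison with exterior powers of the cohomology of curves, and an extension of Deligne's criterion to several orbits. That of \cite{XX} uses unordered configurations, the known monodromy of hyperelliptic curves, and Hall's criterion. None of these is needed above. Those papers do prove more, namely results for cyclic covers of higher degree and the exact mod-$\ell$ and $\ell$-adic images.
\end{rem}

\section{Symmetric Calabi--Yau hypersurfaces}\label{S4}

By \cite[Thm.~3.11]{CDKP}, if a symmetric hypersurface of degree $d=n+2$ in $\PP^{n+1}$ has only isolated singularities, then none of its nodes has trivial stabilizer in $\mathfrak{S}_d$. The proof there uses a cyclic cover, its limit mixed Hodge structure, and characters of $\mathfrak{S}_d$. The fundamental theorem on symmetric polynomials gives more: the point need not be a node, and the other singularities need not be isolated.

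\begin{thm}
Let $F$ be a symmetric form of degree $d\geq3$ in $d$ variables. Every isolated singular point of $\{F=0\}\subset\PP^{d-1}$ has nontrivial stabilizer in $\mathfrak{S}_d$.
\end{thm}
\begin{proof}
Let $[x]$ be such a point. If two coordinates of $x$ agree, a transposition fixes it. Otherwise the elementary symmetric functions $e_1,\ldots,e_d$ are local coordinates on $\CC^d$ at $x$, their Jacobian being a Vandermonde determinant up to sign. By degree, $F=c\,e_d+G(e_1,\ldots,e_{d-1})$ with $c$ constant, and $c=0$ because $x$ is a critical point of $F$. Varying $e_d$ alone therefore gives an arc of critical points through $x$, and these lie on $\{F=0\}$ by Euler's identity. As $[x]$ is an isolated singularity, the arc lies in the line $\CC x$. So for $k<d$ the value $e_k(\lambda x)=\lambda^ke_k(x)$ is constant along an arc of $\lambda$'s, which forces $e_k(x)=0$. The coordinates of $x$ are then the $d$ distinct $d$-th roots of a single number. Multiplication by $e^{2\pi i/d}$ permutes them cyclically, so a $d$-cycle fixes $[x]$.
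\end{proof}

\begin{thebibliography}{CDKP}

\bibitem[An]{An} Y.~Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. \textbf{82} (1992), 1--24.

\bibitem[CDKP]{CDKP} B.~Castor, H.~Deng, M.~Kerr and G.~Pearlstein, \emph{Remarks on eigenspectra of isolated singularities}, arXiv:2211.04648.

\bibitem[De]{De} P.~Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[GSVZ]{GSVZ} R.~Gerkmann, M.~Sheng, D.~van Straten and K.~Zuo, \emph{On the monodromy of the moduli space of Calabi--Yau threefolds coming from eight planes in $\PP^3$}, Math. Ann. \textbf{355} (2013), 187--214.

\bibitem[GS]{GS} A.~Glutsyuk and C.~Sabot, \emph{Stokes matrices of hypergeometric integrals}, arXiv:0712.1707.

\bibitem[La]{La} K.~Lamotke, \emph{The topology of complex projective varieties after S.~Lefschetz}, Topology \textbf{20} (1981), 15--51.

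\bibitem[MSTY]{MSTY} K.~Matsumoto, T.~Sasaki, N.~Takayama and M.~Yoshida, \emph{Monodromy of the hypergeometric differential equation of type $(k,n)$}, RIMS K\^oky\^uroku \textbf{816}.

\bibitem[SXZ]{SXZ} M.~Sheng, J.~Xu and K.~Zuo, \emph{The monodromy groups of Dolgachev's CY moduli spaces are Zariski dense}, Adv. Math. \textbf{272} (2015), 699--742; arXiv:1407.0833.

\bibitem[Vas]{Vas} V.~A.~Vassiliev, \emph{Topology of plane arrangements and their complements}, arXiv:1407.7236.

\bibitem[Vo]{Vo} C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge Univ. Press, 2003.

\bibitem[XX]{XX} X.~Xia and J.~Xu, \emph{Geometric monodromy of double covers of $\PP^n$ branched along hyperplane arrangements}, arXiv:2512.07488.

\bibitem[Xu]{Xu} J.~Xu, \emph{Zariski density of monodromy groups via a Picard--Lefschetz type formula}, arXiv:1609.04165 (with corrigendum).

\end{thebibliography}

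\end{document}
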